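\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}[1]{e^{2\pi i #1}}
\newcommand{\exm}[1]{e^{-2\pi i #1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Weak tilings by unions of intervals lie on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every weak tiling measure of a finite union of bounded intervals is supported on a lattice determined by the lengths of the intervals. Its support therefore has bounded density, which answers a question of Kolountzakis, Lev and Matolcsi. The proof twists the endpoint polynomial by characters and uses positivity to show that its zero at the origin moves linearly. We deduce a periodicity theorem for spectra of product sets, and we solve the weak tiling problem and the product problem for unions whose lengths satisfy at most one rational relation.
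\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A bounded measurable set \(\Omega\subset\R^d\) weakly tiles its complement when \(1_\Omega*\nu=1_{\Omega^c}\) almost everywhere for some positive locally finite measure \(\nu\), called a weak tiling measure. Lev and Matolcsi proved that every spectral set has this property, and used it to establish Fuglede's conjecture \cite{fuglede} for convex bodies \cite{lm}. Kolountzakis, Lev and Matolcsi then studied finite unions of intervals \cite{klm25}. They showed that a weak tiling measure of such a set is pure point, and that its atoms lie, up to sign, in the semigroup generated by the lengths. As soon as two lengths are incommensurable, that semigroup has arbitrarily many points in intervals of length one. They asked whether the support of \(\nu\) must nevertheless have bounded density, that is, a bounded number of points in every unit interval \cite[Problem~4.1]{klm25}. The answer is yes, in the following stronger form.

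\begin{theorem}
\label{thm:main}
Let \(\Omega\subset\R\) be a finite union of bounded intervals, with components of lengths \(\ell_1,\ldots,\ell_n\) and total length \(L\). Define \(h>0\) by
\[
(\Z\ell_1+\cdots+\Z\ell_n)\cap\Q L=h\Z .
\]
Then every weak tiling measure for \(\Omega\) is supported in \(h\Z\).
\end{theorem}

The measure is not assumed to be positive definite, to come from a spectrum, or to have masses bounded below. The proof is completed in Section~\ref{sec:assembly}.

Two special classes of weak tilings were understood before. For proper tilings, in which all masses equal one, Lagarias and Wang proved periodicity and rationality \cite{lw}. Leptin and M\"uller \cite{leptin} and Kolountzakis and Lagarias \cite{kl} described the tilings by a compactly supported function, again with unit masses, by means of Cohen's idempotent theorem. For spectra, periodicity is due to Bose and Madan \cite{bm} and to Iosevich and Kolountzakis \cite{ik}. These results rest on a finiteness that is lost when the masses are arbitrary numbers in \((0,1]\). Lev and Olevskii proved a structure theorem for positive-definite measures with uniformly discrete support and locally finite spectrum \cite{lo}. It does not apply to the Fourier transform of a weak tiling, because the real zeros of an exponential polynomial need not be uniformly discrete. Most recently, Li and Shi proved that weak tilings of \(\Z\) are periodic \cite{lishi}. This covers commensurable lengths, for which Theorem~\ref{thm:main} already follows from \cite{klm25}. The new case is that of incommensurable lengths.

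Our argument has a parallel in Bell's proof that spectral unions of four intervals tile \cite{bell}. That proof builds on Shi's treatment of three intervals \cite{shi}. There the spectrum is the zero set of a secular determinant, and a cofactor identity \cite[Theorem~4.1]{bell} says that the determinant responds in the same way to a phase attached to any one of the intervals. Consequently, if the \(j\)th interval receives the phase \(\theta_j\), the zeros move to first order by \((\theta_1+\cdots+\theta_n)/L\), up to sign. The identity forces relations between partial sums of the lengths and \(L\), and the problem then passes to the finite fibers of \(\Omega\) over a lattice.

A weak tiling has no boundary unitary and no secular determinant. We work with the exponential polynomial of the endpoints, and we attach phases through a homomorphism \(\theta\) from the group generated by the lengths to \(\R\). One zero of this polynomial, the zero at the origin, obeys the same first-order law: it moves by \(\theta(L)/L\). Positivity of the measure shows that this law is exact (Proposition~\ref{prop:linear}). The step is a local, positive form of the theorem of Beurling and Helson that a phase whose powers are bounded in the Wiener algebra is linear \cite{bh}. Twists with \(\theta(L)=0\) then change the measure continuously in a norm that is uniform over the whole line. This splits the endpoint equation into one equation for each coset of \(h\Z\), and the splitting confines the measure to \(h\Z\).

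Once the support is known, the fibers describe all weak tilings. As in \cite{bell}, the fiber of \(\Omega\) at \(x\) is \(A_x=\{m\in\Z:x+mh\in\Omega\}\).

\begin{theorem}
\label{thm:fiber}
Let \(\Omega\), \(L\) and \(h\) be as in Theorem~\ref{thm:main}. The weak tiling measures for \(\Omega\) are exactly the measures \(\sum_{m\ne0}w(m)\delta_{mh}\), where \(w\colon\Z\to[0,\infty)\) satisfies \(w(0)=1\) and \(1_{A_x}*w=1\) on \(\Z\) for almost every \(x\). If such a \(w\) exists, then almost every fiber has \(L/h\) points, and \(w\) is periodic.
\end{theorem}

Only the periodicity of \(w\) depends on the theorem of Li and Shi, and it is not used elsewhere in the paper.

A second application concerns products. Kolountzakis asked whether both factors of a spectral product \(\Omega\times B\) are spectral \cite{kol16}. The answer is affirmative when \(\Omega\) is an interval \cite{gl16}, a union of two intervals \cite{kol16}, or a convex polygon \cite{gl20}. Somlai gave a counterexample with factors in \(\R^3\), and the case of a one-dimensional factor remains open; see \cite{klll}. The next statement extends the theorem of Bose and Madan to products.

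\begin{theorem}
\label{thm:product}
Let \(\Omega\) and \(h\) be as in Theorem~\ref{thm:main}, and let \(B\subset\R^d\) be bounded and measurable, of positive measure. If \(\Omega\times B\) is spectral, then it has a spectrum invariant under translation by \((h^{-1},0)\).
\end{theorem}

When the lengths have few relations, the split endpoint equation can be solved completely.

\begin{theorem}
\label{thm:few}
Let \(\Omega\subset\R\) have \(n\) components, all bounded intervals, whose lengths span a \(\Q\)-vector space of dimension at least \(n-1\).
\begin{enumerate}
\item[\rm (i)] \(\Omega\) weakly tiles its complement iff it tiles \(\R\) by translations, iff it is spectral.
\item[\rm (ii)] For every bounded measurable \(B\subset\R^d\) of positive measure, \(\Omega\times B\) is spectral iff both \(\Omega\) and \(B\) are spectral.
\end{enumerate}
\end{theorem}

For \(n=2\) the hypothesis always holds, and the theorem is due to \L aba \cite{laba}, Kolountzakis \cite{kol16}, and Kolountzakis, Lev and Matolcsi \cite{klm25}. For \(n=3\) it covers every set whose lengths are not all commensurable. Part (i) answers \cite[Problem~4.2]{klm25}, which asks whether a weakly tiling union of intervals tiles, for this class of sets. Some hypothesis is necessary, since there is a subset of a cyclic group that tiles weakly but not properly \cite{pd}. Bell has treated spectral unions with few rational relations in \cite{bell2}; the implication in (i) that starts from a weak tiling does not assume a spectrum.

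Section~\ref{sec:endpoint} derives the endpoint equation and places the measure on the group of lengths. Section~\ref{sec:twist} introduces the twisted endpoint polynomial. Section~\ref{sec:zero} follows its zero at the origin and splits the endpoint equation. Section~\ref{sec:assembly} proves Theorems~\ref{thm:main} and~\ref{thm:fiber}. Section~\ref{sec:few} treats lengths with at most one relation, and Section~\ref{sec:product} treats products. Section~\ref{sec:remarks} records the limits of the method.

\section{The endpoint equation and the group of lengths}
\label{sec:endpoint}

Null sets and translations of \(\Omega\) do not affect its weak tiling measures. We therefore write
\[
\Omega=\bigcup_{j=1}^n(a_j,b_j),\qquad 0=a_1<b_1<a_2<\cdots<a_n<b_n,
\]
with \(\ell_j=b_j-a_j\) and \(L=\sum_j\ell_j\). The Fourier transform is \(\widehat\sigma(\xi)=\int\exm{\xi x}\,d\sigma(x)\), extended to tempered distributions. For a locally finite complex measure \(\sigma\) we write \(\sigma(t)\) for its mass at \(t\), and
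\[
\lVert\sigma\rVert=\sup_{x\in\R}\lvert\sigma\rvert([x,x+1]).
\]
The measure is translation bounded when this norm is finite. For a discrete set \(T\), the symbol \(\delta_T\) denotes \(\sum_{t\in T}\delta_t\).

\begin{definition}
\label{def:weak}
A \emph{weak tiling} by \(\Omega\) is a positive locally finite measure \(\mu\ge\delta_0\) with \(1_\Omega*\mu=1\) almost everywhere. Equivalently, \(\mu-\delta_0\) is a weak tiling measure for \(\Omega\). The \emph{endpoint measure} of \(\Omega\) is
\[
p=\sum_{j=1}^n\bigl(\delta_{a_j}-\delta_{b_j}\bigr).
\]
\end{definition}

Since \(p\) is the distributional derivative of \(1_\Omega\), a locally finite measure \(\sigma\) satisfies \(p*\sigma=0\) iff \(1_\Omega*\sigma\) is almost everywhere constant. The two lemmas of this section are essentially contained in \cite{klm25}; see also \cite[Lemma~9.2]{bell}. We include the short proofs.

\begin{lemma}
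\label{lem:basic}
Let \(\mu\) be a weak tiling by \(\Omega\).
\begin{enumerate}
\item[\rm (i)] \(\mu(J)\le1\) for every closed interval \(J\) shorter than some component of \(\Omega\). In particular \(\lVert\mu\rVert<\infty\) and \(\mu(0)=1\).
\item[\rm (ii)] If \(\mu(t)=1\), and \(t'\ne t\) is an atom of \(\mu\), then \(\Omega+t\) and \(\Omega+t'\) are disjoint.
\item[\rm (iii)] \(p*\mu=0\). If \(\delta_0\le\sigma\le\mu\) and \(p*\sigma=0\), then \(\sigma=\mu\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(J\) is shorter than \((a_j,b_j)\), the points \(x\) with \(x-J\subset(a_j,b_j)\) form a nonempty open interval. At each of them \((1_\Omega*\mu)(x)\ge\mu(J)\), which gives (i). In (ii), the function \(1_\Omega*\mu\) is at least \(1+\mu(t')\) on the intersection of the two translates. That intersection is open, so it is empty.

The identity \(p*\mu=0\) is the derivative of \(1_\Omega*\mu=1\). For \(\sigma\) as in (iii), the function \(1_\Omega*\sigma\) is constant. It is at most \(1\), and it is at least \(1\) on \(\Omega\). Hence \(1_\Omega*(\mu-\sigma)=0\), and the positive measure \(\mu-\sigma\) vanishes.
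\end{proof}

Let \(G=\Z\ell_1+\cdots+\Z\ell_n\).

\begin{lemma}
\label{lem:group}
If \(\mu\) is a weak tiling by \(\Omega\), then every endpoint lies in \(G\), and \(\mu\) is a sum of point masses at points of \(G\).
\end{lemma}

\begin{proof}
Let \(G'\) be the countable group generated by the endpoints. Since \(p\) is carried by \(G'\), we have \(p*(\mu|_{G'})=(p*\mu)|_{G'}=0\). Lemma~\ref{lem:basic}(iii) gives \(\mu=\mu|_{G'}\). It remains to show that each gap length \(a_{i+1}-b_i\) lies in \(G\).

The equation \(p*\mu=0\) says that \(\sum_j\mu(y-a_j)=\sum_j\mu(y-b_j)\) for every \(y\). Call \(y\) marked when this common value is positive. The point \(b_i\) is marked. If \(y\in[b_i,a_{i+1})\) is marked, then \(t=y-a_j\) is an atom for some \(j\), and \(t\ne0\) because \(y\) is not a left endpoint. By Lemma~\ref{lem:basic}(ii), the interval \((y,y+\ell_j)\) is disjoint from \(\Omega\). Thus \(y+\ell_j\le a_{i+1}\), and \(y+\ell_j=t+b_j\) is marked. After finitely many repetitions we arrive at \(a_{i+1}\), so the gap is a sum of lengths.
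\end{proof}

From here to the end of Section~\ref{sec:few}, \(\mu\) is a fixed weak tiling by \(\Omega\). Put \(H=G\cap\Q L\). This is a nonzero finitely generated subgroup of \(\Q L\), so \(H=h\Z\) as in Theorem~\ref{thm:main}. The quotient \(G/H\) is finitely generated and torsion free, hence free. For a coset \(c\in G/H\), let \(p_c\) be the restriction of \(p\) to \(c\). Thus \(p=\sum_cp_c\), with finitely many nonzero terms.

\section{The twisted endpoint polynomial}
\label{sec:twist}

Let \(V=\Hom(G,\R)\), a real vector space of finite dimension. For \(\theta\in V\) and a measure \(\sigma\) carried by \(G\), define
\[
\sigma_\theta=\sum_{t\in G}\sigma(t)\,\ex{\theta(t)}\,\delta_t .
\]
Twisting preserves the norm and respects convolution. Hence \(\lVert\mu_\theta\rVert=\lVert\mu\rVert\) and
\begin{equation}
\label{eq:twisted}
p_\theta*\mu_\theta=0,\qquad\theta\in V.
\end{equation}
The Fourier transform of \(p_\theta\) is the \emph{twisted endpoint polynomial}
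\[
P_\theta(\xi)=\sum_{j=1}^n\Bigl(\ex{(\theta(a_j)-\xi a_j)}-\ex{(\theta(b_j)-\xi b_j)}\Bigr).
\]
It is a nonzero entire function of \(\xi\), because the \(2n\) endpoints are distinct. Its real zeros therefore form a locally finite set.

\begin{lemma}
\label{lem:means}
For each \(\theta\in V\) there are numbers \(M_\theta(\xi)\), \(\xi\in\R\), which vanish unless \(P_\theta(\xi)=0\), such that
\[
\widehat{\mu_\theta}=\sum_{\xi}M_\theta(\xi)\,\delta_\xi
\]
as distributions on \(\R\). Moreover \(\lvert M_\theta(\xi)-M_0(\xi)\rvert\le C\lVert\mu_\theta-\mu\rVert\), with an absolute constant \(C\).
\end{lemma}

\begin{proof}
By \eqref{eq:twisted}, \(P_\theta\widehat{\mu_\theta}=0\), so \(\widehat{\mu_\theta}\) is supported on the real zeros of \(P_\theta\). Let \(\xi\) be one of them. Take a Schwartz function \(\alpha\) such that \(\widehat\alpha\) equals \(1\) near \(\xi\) and vanishes near all the other zeros. The Fourier transform of \(\alpha*\mu_\theta\) is supported at \(\xi\), so \(\alpha*\mu_\theta\) is a polynomial times \(\ex{\xi x}\). It is bounded, because \(\mu_\theta\) is translation bounded, and the polynomial is therefore constant. Thus \(\widehat{\mu_\theta}\) is a multiple of \(\delta_\xi\) near \(\xi\).

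Fix a Schwartz function \(\chi\) with \(\int\chi=1\) and with \(\widehat\chi\) of compact support. For every real \(\xi\), and all sufficiently large \(R\) depending on \(\theta\) and \(\xi\),
\[
M_\theta(\xi)=R^{-1}\int\chi(x/R)\,\exm{\xi x}\,d\mu_\theta(x).
\]
The sums \(R^{-1}\sum_{m\in\Z}\sup_{x\in[m,m+1]}\lvert\chi(x/R)\rvert\) are bounded for \(R\ge1\). Subtracting the formulas for \(\theta\) and for \(0\) gives the estimate.
\end{proof}

The next statement is the counterpart of the cofactor identity, for one zero and to first order.

\begin{lemma}
\label{lem:zero}
There are \(\rho>0\) and an open ball \(\mathcal U\) about \(0\) in \(V\) such that, for each \(\theta\in\mathcal U\), the function \(P_\theta\) has exactly one zero \(\xi(\theta)\) in the complex disc \(\lvert\xi\rvert\le\rho\). The map \(\theta\mapsto\xi(\theta)\) is smooth, and
\[
\xi(\theta)=\frac{\theta(L)}{L}+O(\lvert\theta\rvert^2).
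\]
\end{lemma}

\begin{proof}
We have \(P_0(0)=0\). At \((\theta,\xi)=(0,0)\), the derivative of \(P_\theta(\xi)\) in \(\xi\) is \(2\pi i\sum_j(b_j-a_j)=2\pi iL\), and its differential in \(\theta\) is \(-2\pi i\,\theta(L)\). Choose \(\rho\) so that the simple zero \(0\) is the only zero of \(P_0\) in the disc. Rouch\'e's theorem and the implicit function theorem give the assertion.
\end{proof}

\section{The zero at the origin}
\label{sec:zero}

Choose a Schwartz function \(\varphi\ge0\) such that \(\int\varphi=1\), \(\supp\widehat\varphi\subset(-\rho,\rho)\), and \(\varphi\ge\kappa\) on \([-1,1]\) for some \(\kappa>0\). A sufficiently wide dilate of \(\lvert\psi\rvert^2\), suitably normalized, has these properties when \(\widehat\psi\) is a nonnegative bump function. Lemma~\ref{lem:means} gives
\begin{equation}
\label{eq:smoothed}
(\varphi*\mu_\theta)(x)=\sum_{\lvert\xi\rvert<\rho}M_\theta(\xi)\,\widehat\varphi(\xi)\,\ex{\xi x}.
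\end{equation}
For \(\theta\in\mathcal U\) this sum has at most one nonzero term, at \(\xi=\xi(\theta)\), and it is zero if \(\xi(\theta)\) is not real. In particular \(\varphi*\mu\) is the constant \(M_0(0)\). Convolving with \(1_\Omega\) shows that \(M_0(0)=1/L\). For every \(x\in\R\), therefore,
\[
\pi_x(t)=L\,\mu(t)\,\varphi(x-t),\qquad t\in G,
\]
is a probability distribution on \(G\). Its characteristic function is
\[
\Psi_x(\theta)=\sum_{t\in G}\pi_x(t)\,\ex{\theta(t)}=L\,(\varphi*\mu_\theta)(x).
\]
The function \(\Psi_0\) is continuous, and \(\Psi_0(0)=1\). Shrink \(\mathcal U\) so that \(\lvert\Psi_0\rvert>3/4\) on \(\mathcal U\). Then \eqref{eq:smoothed} shows that \(\xi(\theta)\) is real, and that
\begin{equation}
\label{eq:phase}
\Psi_x(\theta)=\Psi_0(\theta)\,\ex{x\xi(\theta)},\qquad\theta\in\mathcal U,\ x\in\R.
\end{equation}

\begin{proposition}
\label{prop:linear}
For every \(\theta\in\mathcal U\) one has \(\xi(\theta)=\theta(L)/L\).
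\end{proposition}

\begin{proof}
Let \(\theta\), \(\theta'\) and \(\theta+\theta'\) lie in \(\mathcal U\). Under \(\pi_x\), the random variables \(\ex{\theta(t)}\) and \(\ex{\theta'(t)}\) have modulus one, so each has variance at most one. The Cauchy--Schwarz inequality gives
\[
\bigl\lvert\Psi_x(\theta+\theta')-\Psi_x(\theta)\Psi_x(\theta')\bigr\rvert\le1,\qquad x\in\R .
\]
Put \(\varepsilon=\xi(\theta+\theta')-\xi(\theta)-\xi(\theta')\). By \eqref{eq:phase}, the left side equals
\[
\bigl\lvert\Psi_0(\theta+\theta')\,\ex{x\varepsilon}-\Psi_0(\theta)\Psi_0(\theta')\bigr\rvert .
\]
If \(\varepsilon\ne0\), there is an \(x\) at which the two terms point in opposite directions. The modulus then exceeds \(3/4+9/16>1\), a contradiction. Hence \(\xi\) is additive on \(\mathcal U\), and \(\xi(\theta)=m\,\xi(\theta/m)\) for every positive integer \(m\). Let \(m\) tend to infinity and apply Lemma~\ref{lem:zero}.
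\end{proof}

Let \(V_0=\{\theta\in V:\theta(L)=0\}\). Since \(H\subset\Q L\) and \(L\in H\), these are exactly the homomorphisms that vanish on \(H\). Thus \(V_0=\Hom(G/H,\R)\).

\begin{corollary}
\label{cor:norm}
As \(\theta\to0\) in \(V_0\), one has \(\lVert\mu_\theta-\mu\rVert\to0\).
\end{corollary}

\begin{proof}
For \(\theta\in\mathcal U\cap V_0\), Proposition~\ref{prop:linear} and \eqref{eq:phase} give \(\Psi_x(\theta)=\Psi_0(\theta)\) for all \(x\). If \(t\in[x,x+1]\), then \(\pi_x(t)\ge\kappa L\,\mu(t)\). Hence
\begin{align*}
\lvert\mu_\theta-\mu\rvert([x,x+1])
&\le\frac1{\kappa L}\sum_{t\in G}\pi_x(t)\,\bigl\lvert\ex{\theta(t)}-1\bigr\rvert\\
&\le\frac1{\kappa L}\bigl(2-2\operatorname{Re}\Psi_x(\theta)\bigr)^{1/2}
=\frac1{\kappa L}\bigl(2-2\operatorname{Re}\Psi_0(\theta)\bigr)^{1/2}.
\end{align*}
The last expression does not depend on \(x\), and it tends to zero with \(\theta\).
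\end{proof}

The corollary was obtained from a single zero of the endpoint polynomial. It now gives information about every frequency of \(\mu\).

\begin{proposition}
\label{prop:split}
For every coset \(c\in G/H\) one has \(p_c*\mu=0\), and \(c\) contains equally many left and right endpoints of \(\Omega\).
\end{proposition}

\begin{proof}
Let \(\xi\in\R\) satisfy \(M_0(\xi)\ne0\). By Lemma~\ref{lem:means} and Corollary~\ref{cor:norm}, \(M_\theta(\xi)\ne0\) for all \(\theta\) in a neighborhood of \(0\) in \(V_0\). On that neighborhood,
\[
0=P_\theta(\xi)=\sum_{c\in G/H}\ex{\theta(c)}\,\widehat{p_c}(\xi).
\]
Since \(G/H\) is free, distinct cosets \(c\) define distinct linear forms \(\theta\mapsto\theta(c)\) on \(V_0\). The corresponding exponentials are linearly independent on every nonempty open subset of \(V_0\). Hence \(\widehat{p_c}(\xi)=0\) for every \(c\).

By Lemma~\ref{lem:means}, \(\widehat\mu\) is a sum of point masses at such frequencies \(\xi\). Thus \(\widehat{p_c}\,\widehat\mu=0\), that is, \(p_c*\mu=0\). Finally \(M_0(0)=1/L\ne0\), so \(\widehat{p_c}(0)=0\). This number counts the left endpoints in \(c\) minus the right endpoints in \(c\).
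\end{proof}

\section{Proof of the main theorem}
\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\nu\) be a weak tiling measure for \(\Omega\), and put \(\mu=\delta_0+\nu\). The measure \(p_c\) is carried by the coset \(c\), so the restriction of \(p_c*\mu\) to \(c\) is \(p_c*(\mu|_H)\). By Proposition~\ref{prop:split} this restriction is zero. Summing over \(c\) gives
\[
p*(\mu|_H)=0 .
\]
Since \(\delta_0\le\mu|_H\le\mu\), Lemma~\ref{lem:basic}(iii) gives \(\mu=\mu|_H\). Thus \(\nu\) is supported in \(H=h\Z\).
\end{proof}

For the last assertion of Theorem~\ref{thm:fiber} we use the theorem of Li and Shi \cite{lishi} in the following form. If \(A\subset\Z\) is finite, and \(w\colon\Z\to[0,\infty)\) satisfies \(w(0)=1\) and \(1_A*w=1\), then \(w\) is periodic.

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(i), every weak tiling has the form \(\sum_mw(m)\delta_{mh}\) with \(w\ge0\) and \(w(0)=1\). For any measure \(\sigma\) of this form,
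\[
(1_\Omega*\sigma)(x+mh)=\sum_{j\in\Z}w(j)\,1_{A_x}(m-j)=(1_{A_x}*w)(m).
\]
So \(1_\Omega*\sigma=1\) almost everywhere iff \(1_{A_x}*w=1\) for almost every \(x\).

If a weak tiling exists, the endpoint count in Proposition~\ref{prop:split} says that \(p*\delta_{h\Z}=0\). The function \(x\mapsto\lvert A_x\rvert=(1_\Omega*\delta_{h\Z})(x)\) is therefore almost everywhere equal to its mean \(L/h\). The periodicity of \(w\) follows from the theorem of Li and Shi, applied to one fiber.
\end{proof}

\section{Lengths with at most one rational relation}
\label{sec:few}

A coset that contains just one left and one right endpoint gives, by Proposition~\ref{prop:split}, a period of \(\mu\). Under the hypothesis of Theorem~\ref{thm:few}, there are enough such periods to reassemble \(\Omega\) into two intervals. Write \(\Pi=\{t\in\R:\mu*\delta_t=\mu\}\) for the group of periods.

\begin{proposition}
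\label{prop:few}
Suppose the lengths span a \(\Q\)-vector space of dimension at least \(n-1\), and let \(\mu\) be a weak tiling by \(\Omega\). Then \(\Omega\) tiles \(\R\) by translations and is spectral. Moreover, there is a bounded measurable set \(W\subset\R\) with
\[
\lvert W\rvert=1/L,\qquad(W-W)\cap\supp\widehat\mu=\{0\}.
\]
\end{proposition}

\begin{proof}
If \(\mu=\delta_{L\Z}\), then \(\Omega\) tiles by \(L\Z\), it has the spectrum \(L^{-1}\Z\), and \(W=[0,1/L)\) has the required properties. We show that this is the case except in one situation, which is treated at the end.

Form a directed multigraph whose vertices are the cosets of \(H\) that contain endpoints, with one edge from \(a_j+H\) to \(b_j+H\) for each \(j\). By Proposition~\ref{prop:split}, every vertex has equal indegree and outdegree. Call a vertex simple when both degrees are one. If a simple vertex contains \(a_j\) and \(b_i\), the equation \(p_c*\mu=0\) says that \(b_i-a_j\in\Pi\).

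Suppose the graph has \(r\le n\) vertices and \(q\) connected components. The group \(G/H\) has rank at least \(n-2\), and it is generated by the differences along the edges. Hence \(r-q\ge n-2\). Either \(r=n\), or \(r=n-1\) and the graph is connected.

If \(r=n\), every vertex is simple. The sum of the corresponding periods is \(L\), so \(\mu\ge\delta_{L\Z}\). The function \(1_\Omega*\delta_{L\Z}\) is at most \(1\) and has mean \(1\). Therefore \(\mu=\delta_{L\Z}\).

Now let \(r=n-1\). One vertex contains two left endpoints \(a\) and \(a'\), and the others are simple. Follow the edges that begin at \(a\) and at \(a'\) until they return to this vertex. By connectedness, the two closed walks contain every edge. Let \(L_1\) and \(L_2\) be the total lengths of their intervals, labeled so that \(L_1\ge L_2\). At each simple vertex the end of one interval and the beginning of the next differ by a period. Translating the components of \(\Omega\) by elements of \(\Pi\) therefore turns \(1_\Omega\) into
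\[
F=1_{(a,a+L_1)}+1_{(a',a'+L_2)}
\]
almost everywhere, and \(F*\mu=1\).

Suppose that \(L_1>L_2\). Differentiating \(F*\mu=1\) gives
\begin{equation}
\label{eq:two}
\mu(y-a)+\mu(y-a')=\mu(y-a-L_1)+\mu(y-a'-L_2),\qquad y\in\R.
\end{equation}
The proof of Lemma~\ref{lem:basic}(i) shows that \(\mu(J)\le1\) for closed intervals \(J\) of length less than \(L_1\). If \(\mu(t)=1\), it follows that \(\mu(t\pm L_2)=0\). Put \(\tau=a'-a-L_1\). Equation \eqref{eq:two} at \(y=t+a'\) then gives \(\mu(t+\tau)=1\), and at \(y=t+a'+L_2\) it gives \(\mu(t+\tau+L)=1\). Starting from \(t=0\), we find
\[
\mu(N\tau+jL)=1,\qquad0\le j\le N,
\]
for every \(N\). By Lemma~\ref{lem:basic}(ii), the translates \(\Omega+jL\), \(j\in\Z\), are pairwise disjoint, so they tile \(\R\). The \(N+1\) translates \(\Omega+N\tau+jL\) cover the interval \((N\tau+b_n,N\tau+NL)\) up to a null set, and no other translate of positive weight can meet it. For large \(N\), the measure \(\sigma=\mu-\delta_{N\tau+L\Z}\) therefore vanishes on an interval longer than \(b_n\). It has locally finite support, and \(p*\sigma=0\). If it had a first atom \(t\) to the right of that interval, the mass of \(p*\sigma\) at \(t\) would be \(\sigma(t)\ne0\). A last atom to the left is excluded in the same way, at the point \(t+b_n\). Thus \(\sigma=0\), and \(\mu(0)=1\) gives \(\mu=\delta_{L\Z}\).

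It remains to consider \(L_1=L_2=g\), where \(g=L/2\). Put \(D=a'-a\ne0\) and \(\sigma=(\delta_0+\delta_D)*\mu\). Then \(1_{(0,g)}*\sigma=1\), so \(\sigma\) is \(g\)-periodic with mass one in each period. Since \(\sigma\ge\delta_0\),
\begin{equation}
\label{eq:pair}
(\delta_0+\delta_D)*\mu=\delta_{g\Z}.
\end{equation}
Hence \(D\in g\Z\) and \(\supp\mu\subset g\Z\). Also \(\mu(jD)\) equals \(1\) for even \(j\) and \(0\) for odd \(j\). Write \(D=2^sug\) with \(u\) odd. Every multiple of a period carries mass one, so it lies in \(g\Z\) and is not an odd multiple of \(D\). This forces \(\Pi\subset2^{s+1}g\Z\).

The set \(T=g\bigl(\{0,\ldots,2^s-1\}+2^{s+1}\Z\bigr)\) is invariant under \(\Pi\), and \(T\) and \(T+D\) partition \(g\Z\). Therefore \(1_\Omega*\delta_T=F*\delta_T=1\), and \(\Omega\) tiles. For almost every \(x\), the set \(\{m\in\Z:x+mg\in\Omega\}\) consists of two integers whose difference is \(2^s\) modulo \(2^{s+1}\). All these pairs have the common spectrum \(\{0,2^{-s-1}\}\), so \(g^{-1}(\{0,2^{-s-1}\}+\Z)\) is a spectrum of \(\Omega\) by the fiber theorem \cite[Theorem~2.5]{bell}.

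Finally, \eqref{eq:pair} shows that every \(\xi\in\supp\widehat\mu\) satisfies \(\xi\in g^{-1}\Z\) or \(D\xi\in\frac12+\Z\). No nonzero difference of two points of
\[
W=\{\xi\in[0,1/g):D\xi\bmod1\in[0,\tfrac12)\}
\]
has either property. Since \(D/g\) is a nonzero integer, \(\lvert W\rvert=1/(2g)=1/L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(i)]
A tile weakly tiles its complement, and so does a bounded spectral set \cite[Theorem~1.5]{lm}. Proposition~\ref{prop:few} gives the two converse implications.
\end{proof}

\section{Spectra of product sets}
\label{sec:product}

If \(\Omega\times B\) is spectral, then \(\Omega\) weakly tiles its complement \cite{klm23}. We need a version of this fact in which the weak tiling controls every pair of frequencies. It comes from the autocorrelation construction of Lev and Matolcsi \cite{lm}, applied to a stationary random spectrum.

For a bounded measurable set \(E\) of positive measure, put \(f_E=\lvert E\rvert^{-2}\lvert\widehat{1_E}\rvert^2\), so that \(\int f_E=1/\lvert E\rvert\). The following facts are recalled in \cite[Section~3]{gl20}. If the exponentials with frequencies in \(\Lambda\) are orthogonal on \(E\), then \(f_E*\delta_\Lambda\le1\). Equality holds almost everywhere iff \(\Lambda\) is a spectrum, and in that case Parseval's identity gives equality at every point. The spectra of \(E\) are uniformly discrete, with a common separation constant, and a weak limit of spectra is a spectrum.

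\begin{lemma}
\label{lem:complete}
Let \(\Lambda\) be a random set of frequencies whose exponentials are orthogonal on \(E\). Suppose that its law is invariant under a lattice of translations, and that its expected number of points per unit volume is \(\lvert E\rvert\). Then \(\Lambda\) is almost surely a spectrum of \(E\).
\end{lemma}

\begin{proof}
The function \(f_E*\delta_\Lambda\) is at most \(1\). Its expected average over any fundamental cell of the lattice is \(\lvert E\rvert\int f_E=1\). So almost surely it equals \(1\) almost everywhere.
\end{proof}

\begin{lemma}
\label{lem:random}
Suppose that \(\Omega\times B\) is spectral. There are a weak tiling \(\mu\) by \(\Omega\) and a random spectrum \(\Lambda\) of \(\Omega\times B\), with translation-invariant law and with \(L\lvert B\rvert\) points per unit volume, such that almost surely
\begin{equation}
\label{eq:compatible}
\widehat{1_B}(v'-v)\ne0\quad\Longrightarrow\quad u'-u\in\bigl(\supp\widehat\mu\bigr)\setminus\{0\}
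\end{equation}
for all distinct points \((u,v)\) and \((u',v')\) of \(\Lambda\).
\end{lemma}

\begin{proof}
The spectra of \(\Omega\times B\) form a compact metrizable space under weak convergence, on which the translations act continuously. It carries an invariant probability measure, and we let \(\Lambda\) have this law. Taking expectations in \(f_{\Omega\times B}*\delta_\Lambda=1\) shows that the intensity of \(\Lambda\) is \(\beta=L\lvert B\rvert\). Let \(\Gamma\) be the reduced second moment measure, defined by
\[
\E\sum_{\lambda,\lambda'\in\Lambda}K(\lambda,\lambda'-\lambda)=\beta\iint K(z,w)\,dz\,d\Gamma(w)
\]
for nonnegative Borel functions \(K\). Let \(\gamma\) be the image of the measure \(f_B(v)\,d\Gamma(u,v)\) under \((u,v)\mapsto u\).

Orthogonality shows that \(\gamma(0)=1\), and that \(\gamma-\delta_0\) is carried by the zeros of \(\widehat{1_\Omega}\). Parseval's identity at the points \(\lambda+(x,0)\), \(\lambda\in\Lambda\), gives
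\begin{equation}
\label{eq:gamma}
(f_\Omega*\gamma)(x)=1,\qquad x\in\R.
\end{equation}
In particular \(\gamma\) is translation bounded.

For \(\alpha\in C_c^\infty(\R)\) put \(\widetilde\alpha(u)=\overline{\alpha(-u)}\). The function \(k(u,v)=(\alpha*\widetilde\alpha)(u)f_B(v)\) is positive definite and \(\Gamma\)-integrable. If \(Q\) is a cube, then
\[
0\le\frac1{\beta\lvert Q\rvert}\,\E\sum_{\lambda,\lambda'\in\Lambda\cap Q}k(\lambda'-\lambda)=\int k(w)\,\frac{\lvert Q\cap(Q-w)\rvert}{\lvert Q\rvert}\,d\Gamma(w).
\]
Letting \(Q\) grow gives \(\int\alpha*\widetilde\alpha\,d\gamma\ge0\). By the Bochner--Schwartz theorem, \(\gamma=L\widehat\mu\) for a positive tempered measure \(\mu\).

Now \(\widehat{1_\Omega}\,\widehat\mu=\delta_0\), so \(1_\Omega*\mu=1\), and \(\mu\) is translation bounded. The Fourier transform of \(f_\Omega\) is \(L^{-2}\omega\), where \(\omega(t)=\lvert\Omega\cap(\Omega+t)\rvert\). Parseval's formula, justified by inserting a Gaussian factor and passing to the limit, turns \eqref{eq:gamma} into
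\[
\int\omega(t)\,\exm{xt}\,d\mu(t)=L,\qquad x\in\R.
\]
Thus \(\omega\mu=L\delta_0\), and \(\mu(0)=1\) because \(\omega(0)=L\). So \(\mu\) is a weak tiling.

The set of \((u,v)\) with \(u\notin\supp\gamma\) and \(f_B(v)>0\) is \(\Gamma\)-null. Almost surely, no difference of two points of \(\Lambda\) lies in it. Two distinct points with \(u=u'\) satisfy \(\widehat{1_B}(v'-v)=0\) by orthogonality. This proves \eqref{eq:compatible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take \(\mu\) and \(\Lambda\) from Lemma~\ref{lem:random}, and put \(\Sigma=\supp\widehat\mu\). By Theorem~\ref{thm:main}, \(\mu\) is supported in \(h\Z\), so \(\Sigma\) is invariant under \(h^{-1}\Z\). It contains \(0\), and \(\widehat{1_\Omega}\) vanishes on \(\Sigma\setminus\{0\}\). Define
\[
\Lambda'=\bigl(\Lambda\cap([0,h^{-1})\times\R^d)\bigr)+\bigl(h^{-1}\Z\times\{0\}\bigr).
\]
Consider two distinct points \((u+j/h,v)\) and \((u'+j'/h,v')\) of \(\Lambda'\), where \((u,v)\) and \((u',v')\) lie in \(\Lambda\) and \(u,u'\in[0,h^{-1})\). Suppose that \(\widehat{1_B}(v'-v)\ne0\). Either \((u,v)=(u',v')\) and \(j\ne j'\), or \eqref{eq:compatible} gives \(u'-u\in\Sigma\) with \(0<\lvert u'-u\rvert<h^{-1}\). In both cases the first coordinates differ by a nonzero element of \(\Sigma\). The exponentials of \(\Lambda'\) are therefore orthogonal on \(\Omega\times B\).

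The law of \(\Lambda'\) is invariant under \(h^{-1}\Z\times\Z^d\), and its intensity is \(L\lvert B\rvert\). By Lemma~\ref{lem:complete}, \(\Lambda'\) is almost surely a spectrum, and it has the required period.
\end{proof}

The last proof uses the cut-and-project argument of Kolountzakis \cite{kol16}; see also \cite[Section~4]{gl20}.

\begin{proof}[Proof of Theorem~\ref{thm:few}(ii)]
A product of spectra is a spectrum of the product. Conversely, let \(\Omega\times B\) be spectral, and take \(\mu\) and \(\Lambda\) from Lemma~\ref{lem:random}. Proposition~\ref{prop:few} shows that \(\Omega\) is spectral and supplies a set \(W\). If \((u,v)\) and \((u',v')\) are distinct points of \(\Lambda\) with \(u,u'\in W\), then \(u'-u\) is not a nonzero point of \(\supp\widehat\mu\). By \eqref{eq:compatible}, \(\widehat{1_B}(v'-v)=0\), and in particular \(v\ne v'\). The set
\[
\{v:(u,v)\in\Lambda\text{ for some }u\in W\}
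\]
thus gives orthogonal exponentials on \(B\). Its law is translation invariant, and its intensity is \(L\lvert B\rvert\lvert W\rvert=\lvert B\rvert\). By Lemma~\ref{lem:complete} it is almost surely a spectrum of \(B\).
\end{proof}

\section{Remarks}
\label{sec:remarks}

\begin{remark}
Theorem~\ref{thm:main} cannot be reduced to the theory of proper tilings. For \(\Omega=(0,1)\cup(4,5)\cup(6,7)\cup(10,11)\), Bell constructs a weak tiling measure that is not a convex combination of proper tilings \cite[Theorem~9.3]{bell}. Its support generates \(\Z=h\Z\), so the lattice in the theorem cannot in general be made coarser. The theorem is also specific to the line. In the plane, the unit square has the weak tiling that consists of unit masses on \(\{0\}\times\Z\) and of arc length on the lines \(\{j\}\times\R\), \(j\in\Z\setminus\{0\}\).
\end{remark}

\begin{remark}
The finiteness of the number of intervals is used to define the twisted polynomial. We do not know whether a weak tiling by an arbitrary bounded measurable subset of \(\R\) is supported on a lattice. Theorem~\ref{thm:few} also leaves open whether a weakly tiling union of three intervals with commensurable lengths must tile. By Theorem~\ref{thm:fiber}, that is a question about weak tilings of \(\Z\) by three runs of consecutive integers.
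\end{remark}

\end{document}
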